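\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amssymb, amsmath, cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\SNR}{{\tt SNR}}
\newcommand{\INR}{{\tt INR}}

\begin{document}

\title{Two-way Networks: a Short Proof that\\ Partial Adaptation is Useless}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A node in a two-way network may adapt what it sends to what it has heard. Cheng and Devroye showed that in the linear deterministic two-way interference channel, letting the two nodes on one side adapt does not enlarge the capacity region. They proved this by re-deriving each one-way outer bound for adaptive encoders. We observe that no adaptive outer bound is needed. When one side does not adapt, the other side hears only randomness that it cannot influence. Freezing this randomness turns any code into a non-adaptive code with the same length and rates, and at most twice the error probability. With a short derivation of the one-way region, this proves the theorem from first principles for all channel parameters.

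For the Gaussian interference channel, the same argument shows that partial adaptation is exactly useless for all channel gains. This was known for very strong interference, and otherwise to within two bits of the symmetric rate. We also recover the fully adaptive results for the linear deterministic multiple access/broadcast, Z and symmetric interference channels from one counting lemma and the cut-set bound.
\end{abstract}

\section{Introduction}

When terminals exchange messages over a common medium, each of them listens while it transmits and may choose its next input accordingly. Shannon \cite{Shannon} introduced this problem for two terminals. For some channels the freedom brings nothing: the modulo 2 adder channel and the Gaussian channel \cite{Han} behave like two separate one-way links. Cheng and Devroye \cite{CD} found multi-user networks with the same behavior. Their converses follow the adaptive inputs through long chains of conditional entropies, and end at the familiar one-way bounds. Here we explain this outcome by working with the codes themselves.

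{\bf Terminology.} A node is {\it restricted} if its inputs depend on its own messages only. Under {\it full adaptation} no node is restricted. Under {\it partial adaptation} the two transmitters of one direction are restricted. Adaptation is {\it useless} if restricting all nodes leaves the capacity region unchanged.

\subsection{Contributions}
Several networks are treated in \cite{CD}. We take as its main theorem the capacity region of the linear deterministic two-way interference channel (IC) under partial adaptation \cite[Theorem 9]{CD}, which has the longest converse among its exact results and is the model for its Gaussian IC bounds.

\smallskip
\noindent $\bullet$ For the {\bf linear deterministic two-way IC} we prove this theorem with all eight link strengths arbitrary (Theorem \ref{thm:main}). Adaptation is removed by one averaging step (Lemma \ref{lem:freeze}), which involves no information measure. The rest of the converse needs only four bounds on a single mutual information. The only result quoted in the proof is Fano's inequality.

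\smallskip
\noindent $\bullet$ For the {\bf fully adaptive linear deterministic models}, namely the multiple access/broadcast channel (MAC/BC), the Z channel and the symmetric IC, one counting argument (Lemma \ref{lem:count}) supplies every bound that is not a cut-set bound. One single-rate bound claimed in \cite{CD} needs a correction (Remark \ref{rem:fix}).

\smallskip
\noindent $\bullet$ For the {\bf Gaussian two-way IC} we show that partial adaptation is useless for all gains (Theorem \ref{thm:gauss}). The constant gaps of \cite{CD} follow briefly, with the 2 bit gap reduced to 1 bit.

\subsection{Related Work}
The closest work is \cite{CD} with its Gaussian companion \cite{CDgap}, and we know of no other proof of Theorem \ref{thm:main}. Our starting point is already in \cite[Lemmas 8 and 12]{CD}: under partial adaptation, the input of one adaptive node does not depend on the message of the other. There the fact justifies steps inside entropy calculations. We use it to replace the code, through the standard device of fixing common randomness at its best value.

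The one-way ingredients are classical, and we prove them only for completeness. The deterministic IC was solved by El Gamal and Costa \cite{EGC}, and the linear case was worked out by Bresler and Tse \cite{BT}. We use the cancellation of interference entropies from \cite{EGC}, its Gaussian form from \cite{ETW}, and the Han--Kobayashi scheme \cite{HK} in the form of \cite{CMGE}. The one-way deterministic Z channel was solved in \cite{CJV}. Lemma \ref{lem:count} is a counting version of the genie argument of \cite{ST,Sahai,CD}; rebuilding signals one time step after another also appears in \cite{CJ}.

Later work addresses different questions. Conditions under which adaptation is useless for two terminals, or for the MAC/BC, are given in \cite{Song,Weng,Seo}. Full adaptation can help in the IC \cite{SWT}, and Suh, Cho and Tse \cite{SCT} determined all achievable pairs of forward and backward sum-rates for the linear deterministic IC that is symmetric in each direction.

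\subsection{Outline}
Section \ref{sec:model} fixes the models. Section \ref{sec:Z} treats the MAC/BC and Z channels, and Section \ref{sec:IC} the deterministic IC. The main proof is in Section \ref{sec:main}, which may be read directly after Section \ref{sec:model}. Section \ref{sec:G} covers Gaussian channels, and Section \ref{sec:end} concludes.

\section{Models, Definitions and Notations}
\label{sec:model}

There are four nodes. Nodes 1 and 3 transmit in the $\rightarrow$ direction, and nodes 2 and 4 in the $\leftarrow$ direction. In the linear deterministic model \cite{ADT}, the link from $j$ to $k$ has an integer strength $0\le n_{jk}\le N$. Node $j$ sends $X_j\in\mathbb F_2^N$, and the link delivers $V_{jk}=S^{N-n_{jk}}X_j$, where $S$ is the lower shift matrix. Thus $V_{jk}$ holds the top $n_{jk}$ bits of $X_j$ in its lowest $n_{jk}$ positions and is zero elsewhere. The outputs are
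\begin{equation}
\begin{aligned}
\rightarrow:\quad & Y_2=V_{12}+V_{32}, &\quad Y_4&=V_{14}+V_{34},\\
\leftarrow:\quad & Y_1=V_{21}+V_{41}, &\quad Y_3&=V_{23}+V_{43}.
\end{aligned}
\label{eq:model}
\end{equation}
In \cite{CD} each $Y_k$ also contains an additive self-interference term depending on $X_k$. Node $k$ can subtract or restore this term at every time, so omitting it changes no achievable rate.

The message $M_{jk}$ from $j$ to $k$ is uniform on $2^{nR_{jk}}$ values, where $n$ is the blocklength, and the messages are independent. We consider three networks.

\smallskip
\noindent $\bullet$ {\it The two-way IC} has messages $M_\rightarrow=(M_{12},M_{34})$ and $M_\leftarrow=(M_{21},M_{43})$.

\noindent $\bullet$ {\it The two-way Z channel} has $n_{14}=n_{41}=0$ and two further messages $M_{32},M_{23}$.

\noindent $\bullet$ {\it The two-way MAC/BC} is the Z channel without node 4, that is, with $n_{34}=n_{43}=0$.

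\smallskip
At time $i$ node $j$ sends $X_{j,i}$, a function $f_{j,i}$ of its own messages and, unless it is restricted, of $Y_j^{i-1}=(Y_{j,1},\dots,Y_{j,i-1})$. It decodes from $Y_j^n$ and its own messages. The capacity region is the closure of the set of rates for which the probability of any decoding error can be made to vanish as $n\to\infty$. Under partial adaptation, nodes 1 and 3 are restricted. A {\it one-way code} is a code for one line of \eqref{eq:model} alone, with restricted encoders. Logarithms are binary, and $[x]^+=\max(x,0)$.

Outside the main proof we use the cut-set bound \cite[Theorem 15.10.1]{CT}: the total rate from a set $A$ of nodes to its complement is at most $\max I(X_A;Y_{A^c}|X_{A^c})$, the maximum being over admissible joint input distributions. For \eqref{eq:model} this is the rank of the linear map from $X_A$ to $Y_{A^c}$.

\section{Two-way MAC/BC and Z Channels}
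\label{sec:Z}

All nodes may adapt in this section. We state the one bound that is not a cut-set bound so that it also covers the IC, where $R_{32}=0$.

\begin{lemma}
\label{lem:count}
In each of the three networks, under full adaptation,
\[R_{12}+R_{32}+R_{34}\le \max(n_{12},n_{32})+[n_{34}-n_{32}]^+ .\]
\end{lemma}
\begin{IEEEproof}
Take a code with error probability $\epsilon<1$. Fix the messages of nodes 2 and 4 at values for which the conditional error probability is at most $\epsilon$. Let $U_i$ be the $[n_{34}-n_{32}]^+$ bits of $X_{3,i}$ that appear in $V_{34,i}$ but not in $V_{32,i}$.

Every triple $(M_{12},M_{32},M_{34})$ that causes no error can be recovered from $(Y_2^n,U^n)$ as follows. The decoder of node 2 gives $M_{12}$ and $M_{32}$. Suppose that $Y_1^{i-1}$ and $Y_4^{i-1}$ have been found. The encoders give $X_{1,i},X_{2,i},X_{4,i}$, and hence $Y_{1,i}$ and $V_{32,i}=Y_{2,i}-V_{12,i}$. With $U_i$ we get $V_{34,i}$, and hence $Y_{4,i}$. After $n$ steps the decoder of node 4 gives $M_{34}$.

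Counting the possible values of $(Y_2^n,U^n)$ yields
\[(1-\epsilon)\,2^{n(R_{12}+R_{32}+R_{34})}\le 2^{n(\max(n_{12},n_{32})+[n_{34}-n_{32}]^+)},\]
and we let $n\to\infty$.
\end{IEEEproof}

\begin{theorem}[{\cite[Theorems 3 and 5]{CD}}]
\label{thm:Z}
Adaptation is useless in the linear deterministic two-way Z channel. A non-negative rate tuple lies in its capacity region exactly when
\begin{gather*}
R_{12}\le n_{12},\qquad R_{32}\le n_{32},\qquad R_{34}\le n_{34},\\
R_{12}+R_{32}\le\max(n_{12},n_{32}),\qquad R_{32}+R_{34}\le\max(n_{32},n_{34}),\\
R_{12}+R_{32}+R_{34}\le \max(n_{12},n_{32})+[n_{34}-n_{32}]^+,
\end{gather*}
and the same bounds hold after the relabeling $1\leftrightarrow4$, $2\leftrightarrow3$. The case $n_{34}=n_{43}=0$ gives the MAC/BC.
\end{theorem}
\begin{IEEEproof}
By symmetry we consider only the $\rightarrow$ direction. For achievability we assign bit levels to messages, realizing fractions of a level by time-sharing. Put $c=[n_{34}-n_{32}]^+$ and $t=R_{32}+[R_{34}-c]^+$. The bounds give $t\le n_{32}$ and $R_{12}+t\le\max(n_{12},n_{32})$.

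Node 3 sends as much of $M_{34}$ as fits on the $c$ levels heard only by node 4. It sends the rest on its top $[R_{34}-c]^+$ levels, and $M_{32}$ on the next $R_{32}$ levels. This occupies the highest $t$ of the lowest $n_{32}$ positions at node 2. Node 1 reaches $\min\{n_{12},\max(n_{12},n_{32})-t\}\ge R_{12}$ unoccupied positions, and uses them for $M_{12}$. Every bit arrives without a collision.

For the converse, the first five bounds come from the cuts $A=\{1\}$, $\{3,4\}$, $\{1,2,3\}$, $\{1,3,4\}$ and $\{3\}$. The last is Lemma \ref{lem:count}.
\end{IEEEproof}

\section{Deterministic Two-way Interference Channel}
\label{sec:IC}

\subsection{A First Example: the Modulo 2 Adder}
Let $N=1$ and all $n_{jk}=1$, so that $Y_2=Y_4=X_1+X_3$. If nodes 1 and 3 are restricted, nothing sent by nodes 2 and 4 affects this sequence. For the $\leftarrow$ direction it is a shared random string, independent of the messages to be sent. Some fixed value of the string performs at least as well as the average, and encoders that use this value no longer adapt. The next lemma is this observation for general link strengths.

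\subsection{Linear Deterministic Two-way IC with Partial Adaptation}
\label{sec:main}

\begin{lemma}
\label{lem:freeze}
A partially adaptive code with error probability $\epsilon$ yields a one-way code for each direction, with the same length and rates and with error probability at most $\epsilon$. Used together, these form a non-adaptive code with error probability at most $2\epsilon$.
\end{lemma}
\begin{IEEEproof}
The $\rightarrow$ encoders are already restricted. Choose a value of $M_\leftarrow$ for which the conditional error probability is at most $\epsilon$, and build it into the decoders of nodes 2 and 4. This is the $\rightarrow$ code.

Next choose a value of $M_\rightarrow$ for which the conditional error probability is at most $\epsilon$, and build it into the decoders of nodes 1 and 3. This value fixes $X_1^n$ and $X_3^n$. By \eqref{eq:model} it therefore fixes the outputs of nodes 2 and 4 at constants $y_2^n,y_4^n$, whatever $M_\leftarrow$ is. The encoders
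\[X_{2,i}=f_{2,i}(M_{21},y_2^{i-1}),\qquad X_{4,i}=f_{4,i}(M_{43},y_4^{i-1})\]
are restricted, and give the $\leftarrow$ code. The two lines of \eqref{eq:model} share no input, so the two codes can run simultaneously.
\end{IEEEproof}

\medskip
This already shows that partial adaptation is useless. To write down the region, define
\begin{align*}
s_1&=\max(n_{12},n_{32}), & c_1&=[n_{12}-n_{14}]^+, & d_1&=\max(c_1,n_{32}),\\
s_3&=\max(n_{34},n_{14}), & c_3&=[n_{34}-n_{32}]^+, & d_3&=\max(c_3,n_{14}).
\end{align*}
These numbers count positions. The output $Y_2$ occupies the lowest $s_1$ positions. The signal $V_{14}$ determines all but the lowest $c_1$ positions of $V_{12}$, and hence all but the lowest $d_1$ positions of $Y_2$. The second line is the {\it mirror image} of the first, under $1\leftrightarrow3$, $2\leftrightarrow4$.

\begin{theorem}[{\cite[Theorem 9]{CD}}]
\label{thm:main}
A non-negative tuple $(R_{12},R_{34},R_{21},R_{43})$ lies in the partially adaptive capacity region of the linear deterministic two-way IC exactly when
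\begin{align}
R_{12}\le n_{12},\quad R_{34}&\le n_{34},\tag{a}\\
R_{12}+R_{34}&\le s_1+c_3,\tag{b}\\
R_{12}+R_{34}&\le s_3+c_1,\tag{c}\\
R_{12}+R_{34}&\le d_1+d_3,\tag{d}\\
2R_{12}+R_{34}&\le s_1+c_1+d_3,\tag{e}\\
R_{12}+2R_{34}&\le s_3+c_3+d_1,\tag{f}
\end{align}
and the same bounds hold after the relabeling $1\leftrightarrow2$, $3\leftrightarrow4$ of all rates and link strengths.
\end{theorem}
\begin{IEEEproof}
By Lemma \ref{lem:freeze} and symmetry, it suffices to show that (a)--(f) describe the capacity region of one-way $\rightarrow$ codes. Both halves of the proof pass through the system
\begin{equation}
\begin{aligned}
R_{12}&\le\min\{\,n_{12},\;\; s_1-t_3,\;\; c_1+t_1,\;\; d_1+t_1-t_3\,\},\\
R_{34}&\le\min\{\,n_{34},\;\; s_3-t_1,\;\; c_3+t_3,\;\; d_3+t_3-t_1\,\}.
\end{aligned}
\label{eq:sys}
\end{equation}

{\it Achievability.} Given (a)--(f), set
\begin{align*}
t_1&=\max\{0,\;R_{12}-c_1,\;R_{12}+R_{34}-c_3-d_1\},\\
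t_3&=\max\{0,\;R_{34}-c_3,\;R_{12}+R_{34}-c_1-d_3\}.
\end{align*}
Then $R_{12}\le c_1+t_1$ by definition, and $t_1\le R_{12}$ because $R_{34}\le n_{34}\le c_3+d_1$. Bounds (a), (b) and (e) give $R_{12}+t_3\le s_1$. From $d_1\ge c_1$ and (d),
\[R_{12}+t_3-d_1\le\max\{R_{12}-c_1,\;R_{12}+R_{34}-c_3-d_1\}\le t_1 .\]
With (a) and the mirror images, this establishes \eqref{eq:sys}.

Fix $0<\theta<1$. Write the message of node 1 as $(u,v)$, where $u$ takes $\lfloor2^{n\theta t_1}\rfloor$ values and $v$ takes $\lfloor2^{n\theta(R_{12}-t_1)}\rfloor$ values. Draw the top $n_{14}$ levels of $X_1^n$ once for each $u$, and the other levels once for each $(u,v)$, all as independent fair bits. Node 3 uses the mirror image of this construction. Then $V_{32}^n$ depends only on its first index $w$, which takes $\lfloor2^{n\theta t_3}\rfloor$ values.

Node 2 finds a triple $(u',v',w')$ that reproduces $Y_2^n$ and outputs $(u',v')$. The triples that would cause an error are of four types:
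\[
\begin{array}{l|c|c}
\text{type} & \rho & r\\ \hline
u'\ne u,\ w'=w & R_{12} & n_{12}\\
u'\ne u,\ w'\ne w & R_{12}+t_3 & s_1\\
u'=u,\ v'\ne v,\ w'=w & R_{12}-t_1 & c_1\\
u'=u,\ v'\ne v,\ w'\ne w & R_{12}-t_1+t_3 & d_1
\end{array}
\]
Each type has fewer than $2^{n\theta\rho}$ members, and $\rho\le r$ by \eqref{eq:sys}. The output of a member differs from the true output by independent fair bits in the lowest $r$ positions of each symbol, so the two agree with probability $2^{-nr}$. A type with $r=0$ is empty, and any other contributes at most $2^{-n(1-\theta)r}\to0$ to the error probability. Node 4 is the mirror image. Hence some codebooks have vanishing error, and we let $\theta\to1$.

{\it Converse.} Given a one-way code, put $t_1=H(V_{14}^n)/n$ and $t_3=H(V_{32}^n)/n$. Since $V_{12}^n$ is a function of $M_{12}$ and $V_{32}^n$ is independent of $M_{12}$,
\[I(M_{12};Y_2^n)=H(Y_2^n)-nt_3\qquad\text{and}\qquad I(M_{12};Y_2^n)\le H(V_{12}^n).\]
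Counting positions, with and without knowledge of $V_{14}^n$, gives
\[H(Y_2^n)\le n\min\{s_1,\;t_1+d_1\},\qquad H(V_{12}^n)\le n\min\{n_{12},\;t_1+c_1\}.\]
By Fano's inequality the first line of \eqref{eq:sys} holds up to $o(1)$ as the error vanishes, and so does its mirror image. This includes (a). For each of (b)--(f), add the inequalities of \eqref{eq:sys} that contain the constants on its right side; $t_1$ and $t_3$ cancel every time. For instance, (e) is
\[2R_{12}+R_{34}\le(s_1-t_3)+(c_1+t_1)+(d_3+t_3-t_1)+o(1).\]
Letting $n\to\infty$ completes the proof.
\end{IEEEproof}

\begin{remark}
In \cite{CD} the two directions need separate derivations of (d), and each bound must track which adaptive inputs can be built from the conditioning at time $i$. After Lemma \ref{lem:freeze} the directions are interchangeable, and no time index is needed. The lemma uses only that each side hears nothing but the other side. Linearity and the number of nodes play no role in it.
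\end{remark}

\subsection{Symmetric Rates with Full Adaptation}
Let the direct links $n_{12},n_{21},n_{34},n_{43}$ equal $p>0$, let the cross links equal $q$, and put $\alpha=q/p$. Let $C_{sym}$ be the largest common value of $(R_{12}+R_{34})/2$ and $(R_{21}+R_{43})/2$ in the fully adaptive capacity region.

\begin{theorem}[{\cite[Section V]{CD}}]
\label{thm:sym}
For $\alpha\ge2/3$ we have $C_{sym}=\min\{p,\frac12\max(2p-q,q)\}$, and non-adaptive codes achieve this rate.
\end{theorem}
\begin{IEEEproof}
Call the stated value $R$. Here $s_1+c_1=\max(2p-q,q)\le 2q$ and $d_1=q$. So $R\le p$, $2R\le s_1+c_1$ and $R\le d_1$, and four rates equal to $R$ satisfy Theorem \ref{thm:main}. Conversely, Lemma \ref{lem:count} bounds the sum-rate of each direction by $\max(2p-q,q)$. The cuts $\{1,4\}$ and $\{2,3\}$ give $R_{12}+R_{43}\le2p$ and $R_{21}+R_{34}\le2p$, as in \cite{SCT}, so $C_{sym}\le p$.
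\end{IEEEproof}

\begin{remark}
\label{rem:fix}
For $2/3\le\alpha\le2$ this converse bounds each direction separately. For $\alpha>2$ the directions must be considered together, because the fully adaptive bound $R_{12}\le p$ claimed in the arXiv text of \cite{CD} fails. Take $p=1$, $q=3$ and relay along $1\to4\to3\to2$, as in \cite{ST,SWT}. With fresh bits $u_i,v_i$ at node 1 and $b_i$ at node 3, send
\[X_{1,i}=(u_i,v_i,0),\quad X_{2,i}=0,\quad X_{3,i}=(b_i,v_{i-2},0),\quad X_{4,i}=(v_{i-1},0,0).\]
Then $Y_{4,i}=(u_i,v_i,b_i)$, $Y_{3,i}=(0,0,v_{i-1})$ and $Y_{2,i}=(b_i,v_{i-2},u_i)$. The scheme is causal and achieves $(R_{12},R_{34})=(2,1)$. Theorem \ref{thm:main} is unaffected, since node 3 adapts here.
\end{remark}

\section{Gaussian Two-way Interference Channel}
\label{sec:G}

\subsection{Channel Model and Partial Adaptation}
With self-interference again removed, the outputs are $Y_k=\sum_j g_{jk}X_j+Z_k$, the sum being over the two nodes on the side opposite to $k$. The gains are complex, and the noises are ${\cal CN}(0,1)$, independent across nodes and time. All codes, including one-way codes, obey $\frac1n\sum_iE|X_{j,i}|^2\le1$. The only new issue is that a frozen code may violate this constraint.

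\begin{theorem}
\label{thm:gauss}
For all gains, the partially adaptive capacity region of the Gaussian two-way IC is the product of the two one-way capacity regions.
\end{theorem}
\begin{IEEEproof}
Two one-way codes can run simultaneously, which gives achievability. Conversely, take a partially adaptive code with error probability $\epsilon_n\to0$. The $\rightarrow$ code is obtained as in Lemma \ref{lem:freeze}, with its encoders unchanged.

For the $\leftarrow$ direction let $W=(M_\rightarrow,Z_2^n,Z_4^n)$. It determines $(Y_2^n,Y_4^n)$ and is independent of $(M_\leftarrow,Z_1^n,Z_3^n)$. Each value $w$ thus defines a one-way code. Let $\phi(w)\in\mathbb R^3$ list its error probability and its two average powers, so that $E\phi(W)\le(\epsilon_n,1,1)$ coordinatewise. The mean of an integrable random vector in $\mathbb R^3$ lies in the convex hull of its range. By Carath\'eodory's theorem, $E\phi(W)$ is therefore a convex combination $\sum_{k=1}^4\lambda_k\phi(w_k)$.

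Now take $L>4$ blocks of length $n$. Use code $w_k$ with fresh messages in $\lfloor L\lambda_k\rfloor$ of them, and stay silent in the rest. The resulting one-way code meets both power constraints, has error probability at most $L\epsilon_n$, and retains a fraction at least $1-4/L$ of each rate. Let $n\to\infty$ and then $L\to\infty$.
\end{IEEEproof}

\subsection{Outer Bounds}
From now on $|g_{jk}|^2$ equals $\SNR$ on direct links and $\INR$ on cross links. Let $R_{sym}$ be half the sum-rate of either direction. The first bound below is \cite[Theorem 13]{CD}. The second is the one-way bound of \cite{ETW}, which \cite[Theorem 14]{CD} obtains for the $\rightarrow$ direction only.

\begin{theorem}
\label{thm:outer}
Under full adaptation,
\[R_{sym}\le B_1:=\tfrac12\log\left(1+(\sqrt{\SNR}+\sqrt{\INR})^2\right)+\tfrac12\log\left(1+\tfrac{\SNR}{1+\INR}\right).\]
Under partial adaptation every rate is at most $\log(1+\SNR)$, and in both directions
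\[R_{sym}\le B_2:=\log\left(1+\INR+\tfrac{\SNR}{1+\INR}\right).\]
\end{theorem}
\begin{IEEEproof}
Put $V_{32}=g_{32}X_3+Z_2$ and $V_{14}=g_{14}X_1+Z_4$. Recall that a complex sequence of length $n$ and average variance $\sigma^2$ has differential entropy at most $n\log(\pi e\sigma^2)$.

For $B_1$, let $T=(M_\leftarrow,Z_1^n)$, $\mu=g_{34}g_{32}^*/(1+\INR)$ and
\[U=Y_4-g_{14}X_1-\mu V_{32}=\tfrac{g_{34}}{1+\INR}X_3+Z_4-\mu Z_2 .\]
The recursion in Lemma \ref{lem:count} recovers $M_\rightarrow$ from $(T,Y_2^n,U^n)$ whenever the code makes no error. Given the messages, $Z_1^n$, the past outputs and the current inputs, the pair $(Y_{2,i},U_i)$ is a translate of $(Z_{2,i},Z_{4,i}-\mu Z_{2,i})$, which has entropy $2\log\pi e$. Fano's inequality thus gives
\[n(R_{12}+R_{34})-o(n)\le I(M_\rightarrow;Y_2^n,U^n|T)\le h(Y_2^n)+h(U^n)-2n\log\pi e .\]
The average variances of $Y_2$ and $U$ are at most $1+(\sqrt{\SNR}+\sqrt{\INR})^2$ and $1+\SNR/(1+\INR)$, which yields $B_1$.

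Under partial adaptation, Theorem \ref{thm:gauss} lets us assume a one-way $\rightarrow$ code. Revealing the interfering message gives the single-rate bounds. Also,
\[nR_{12}-o(n)\le I(M_{12};Y_2^n,V_{14}^n)=h(V_{14}^n)-h(V_{32}^n)+h(Y_2^n|V_{14}^n)-n\log\pi e .\]
With $\nu=g_{12}g_{14}^*/(1+\INR)$ we have $h(Y_2^n|V_{14}^n)\le h(Y_2^n-\nu V_{14}^n)$. Since $X_1^n$ and $X_3^n$ are independent, $Y_2-\nu V_{14}$ has average variance at most $2^{B_2}$. Adding the mirror image cancels $h(V_{14}^n)-h(V_{32}^n)$ and leaves $R_{12}+R_{34}\le2B_2$.
\end{IEEEproof}

\subsection{Constant Gaps for Explicit Schemes}
Table \ref{tab} lists known per-user rates of one-way codes. They come from \cite{Carleial} in very strong interference, from \cite{HK,Sato} in strong interference, and from treating interference as noise when $\INR<1$. For $1\le\INR\le\SNR$, the rate $\min(R_{HK1},R_{HK2})$ is achievable \cite{ETW}, where
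\begin{align*}
R_{HK1}&=\tfrac12\log(1+\SNR+\INR)+\tfrac12\log\left(2+\tfrac{\SNR}{\INR}\right)-1,\\
R_{HK2}&=\log\left(1+\INR+\tfrac{\SNR}{\INR}\right)-1.
\end{align*}
The first row meets the single-rate bounds, and the last follows from $B_2\le R_{HK2}+1$. For the other three rows, subtract the listed rate from
\[B_1\le\tfrac12+\tfrac12\log(1+\SNR+\INR)+\tfrac12\log\left(1+\tfrac{\SNR}{1+\INR}\right).\]
This leaves at most $\frac12+\frac12\log(1+\frac{\SNR}{1+\INR})\le1$, $\frac12+\frac12\log(1+\INR)\le1$ and $\frac32$, respectively. The gaps agree with those of \cite{CD}, except that the last was up to 2 bits there.

\begin{table}[h]
\centering
\caption{Gaps to the adaptive outer bounds, in bits per user in either direction.}
\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Regime & Non-adaptive rate & Gap (adaptation)\\ \hline
$\INR\ge\SNR(1+\SNR)$ & $\log(1+\SNR)$ & 0 (partial)\\
$\SNR\le\INR\le\SNR(1+\SNR)$ & $\frac12\log(1+\SNR+\INR)$ & 1 (full)\\
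$\INR<1$ & $\log(1+\SNR/(1+\INR))$ & 1 (full)\\
$1\le\INR\le\SNR$, $R_{HK1}\le R_{HK2}$ & $R_{HK1}$ & 1.5 (full)\\
$1\le\INR\le\SNR$, $R_{HK2}\le R_{HK1}$ & $R_{HK2}$ & 1 (partial)\\ \hline
\end{tabular}
\end{table}

\begin{remark}
The half-bit result for the real Gaussian MAC/BC \cite[Theorem 10]{CD} needs only the cut-set bound. With unit gains, powers $P_j$ and independent noises of variances $N_j$, where $N_1\le N_3$, the cuts $\{1,3\}$ and $\{2\}$ bound the two sum-rates by
\[\tfrac12\log\left(1+\tfrac{(\sqrt{P_1}+\sqrt{P_3})^2}{N_2}\right)\quad\text{and}\quad\tfrac12\log\left(1+\tfrac{P_2}{N_1}+\tfrac{P_2}{N_3}\right).\]
The non-adaptive sum-rates are $\frac12\log(1+\frac{P_1+P_3}{N_2})$ and $\frac12\log(1+\frac{P_2}{N_1})$. Each signal-to-noise ratio is at most doubled, so each gain is at most $\frac12$ bit.
\end{remark}

\section{Conclusion}
\label{sec:end}
When one side of a two-way interference channel is restricted, the signals heard by the other side carry no feedback and can be replaced by constants. This proves that partial adaptation is useless before any capacity is computed. For the linear deterministic channel, the theorem of Cheng and Devroye then reduces to a short one-way calculation. For the Gaussian channel, it gives an exact equality of regions without a formula for either one. If a node on each side adapts, information can travel around a loop and the argument stops; Remark \ref{rem:fix} shows that the conclusion may then fail as well.

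\end{document}
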